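\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\title{Forbidden Subgraphs in Connected Graphs by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\xi$ be a finite set of connected graphs, each containing a
cycle. A graph is $\xi$-free if none of its subgraphs is isomorphic to a member
of $\xi$. A theorem of Ravelomanana and Thimonier states that a uniformly chosen
connected labelled graph with $n$ vertices and $n+k$ edges is $\xi$-free with
probability tending to $1$ when $k=o(n^{1/3})$. We prove it, with its error term
$O(k^{3/2}/n^{1/2})$, by two double counts, of which the first moves one edge
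and the second moves two. No generating function, enumeration formula or
asymptotic estimate is needed, and the proof also applies to multigraphs. A
short additional argument improves the error term for graphs to
$O(\sqrt{k/n})$ and shows that the resulting range $k=o(n)$ is best possible.
\end{abstract}

\section{Introduction}

Our graphs are labelled and, unless we speak of multigraphs, simple. By an
$(n,m)$ graph we mean a graph with $m$ edges on the vertex set
$\{1,\dots,n\}$. Its \emph{excess} is $m-n$, and $c(n,m)$ stands for the number
of connected $(n,m)$ graphs.

Sparse connected graphs have been studied from two sides. The enumerative side
goes back to Wright \cite{Wr77,Wr80}, who estimated $c(n,n+k)$ for
$k=o(n^{1/3})$; larger excesses are treated in \cite{BCM90,Lu90,PW05}. On the
probabilistic side, {\L}uczak \cite{Lu91} and Ding, Kim, Lubetzky and Peres
\cite{DKLP11} described the cycles and the structure of the emerging giant
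component of a random graph. The order and the excess of that component are
random, whereas here both are prescribed.

For a set $\xi$ of graphs, let $c_\xi(n,m)$ count the connected $(n,m)$ graphs
that are \emph{$\xi$-free}, that is, have no subgraph, induced or not,
isomorphic to a member of $\xi$. Throughout, \emph{$\ell$ is an integer such that
every member of $\xi$ contains a cycle of length at most $\ell$}. Such an $\ell$
exists for every finite set of non-acyclic graphs. We have two aims:
\begin{itemize}
\item[1.] to give a short proof of the theorem of Ravelomanana and Thimonier
\cite{RT04} that $c_\xi(n,n+k)\sim c(n,n+k)$ for $k=o(n^{1/3})$;
\item[2.] to find, by the same means, how far this range can be extended.
\end{itemize}

\subsection{Asymptotic number of $\xi$-free graphs of excess $o(n^{1/3})$}

We shall prove that, for all $k\ge1$,
\[
1-\frac{c_\xi(n,n+k)}{c(n,n+k)}\;\le\;30\,\ell\,\frac{k^{3/2}}{n^{1/2}} .
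\]
The proof in \cite{RT04} rests on a differential recurrence for generating
functions, an analogue of Wright's coefficient inequalities, and a saddle point
estimate. The inequalities are worked out there for the triangle, and their
extension to a finite set $\xi$ is indicated.

A more direct known approach to such questions is to count graphs through their
cores. One enumerates the cores of each order, multiplies by the number of
rooted forests that complete them, and finds the dominant terms of the resulting
sum; see \cite{AG24} for fixed excess and \cite{Lu90,PW05} for growing excess.
Our proof needs none of these three steps, because it only compares the set of
connected $(n,n+k)$ graphs with itself. Moving a path out of the core shows that
the core has $O(\sqrt{kn})$ vertices on average. Moving a path into the core
then shows that short cycles are rare.

The reduction to the core and its special paths is Wright's \cite{Wr77}.
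Counting the ways to perform and to undo a local change is the switching method,
see McKay \cite{Mc81}. Exchanging the path to a marked vertex of a tree for a
cyclic part of a graph is the idea of Joyal's proof of Cayley's formula
\cite{Jo81}. The closest use of such an exchange known to us is by Addario-Berry
and Crudele \cite{AC25}. For graphs with given degrees, they join the special
paths into one path of a tree, and obtain a square-root bound on its length by
stochastic domination.

\subsection{Forbidden subgraphs when the excess is larger}

We shall also bound the same proportion by $2\cdot16^{\ell}\sqrt{k/n}$, and show
that almost all connected $(n,n+k)$ graphs are triangle-free if and only if
$k=o(n)$. This is the range that the results of \cite{Lu91,DKLP11} on the giant
component lead one to expect. Our bounds hold for each individual pair $(n,k)$.

\subsection{An outline of the paper}

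Section~\ref{sec:notations} fixes the notations. Section~\ref{sec:main} contains
the whole proof of the theorem of Ravelomanana and Thimonier.
Section~\ref{sec:larger}, which is not needed for that proof, treats larger
excesses.

\section{Notations}\label{sec:notations}

Fix $n$ and $k\ge1$ with $n+k\le\binom n2$. Let $\C$ be the set of connected
$(n,n+k)$ graphs, and let $\E$ denote the average over $\C$.

Deleting vertices of degree $1$ from $G\in\C$ for as long as possible leaves the
\emph{core} of $G$. It is a connected induced subgraph of excess $k$ and minimum
degree at least $2$, and it contains every cycle of $G$. We write $v=v(G)$ for
its number of vertices. The graph $G$ consists of its core with a rooted tree
planted at each core vertex. The \emph{root} of a vertex $u$ is the core vertex
whose tree contains $u$. Conversely, if trees are planted on a connected graph
of minimum degree at least $2$, then that graph is the core of the result.

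A core vertex is \emph{special} if its degree $d$ in the core is at least $3$.
The numbers $d-2$ add up to $2k$ over the core. Hence there are between $1$ and
$2k$ special vertices, and since $d\le3(d-2)$ for $d\ge3$, their core degrees
add up to at most $6k$. The special vertices cut the core into edge-disjoint
\emph{special paths}. The ends of a special path are special and may coincide,
and its interior vertices have degree $2$ in the core. An oriented special path
is determined by its initial vertex and its first edge, so
\begin{equation}\label{eq:paths}
\text{there are at most $3k$ special paths, and at most $6k$ oriented ones.}
\end{equation}
A cycle that uses one edge of a special path uses all of its edges.

\section{Asymptotic number of sparse connected $\xi$-free graphs}\label{sec:main}

\subsection{Moving a path out of the core}

\begin{lem}\label{lem:core}
If $k\le n$, then $\E v\le5\sqrt{kn}$.
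\end{lem}

\begin{proof}
Let $s=s(G)$ be the number of core vertices that are not special. Consider the
triples $(G,a,b)$ in which $G\in\C$ and $a,b$ are interior vertices, possibly
equal, of the same special path of $G$. By \eqref{eq:paths} and the
Cauchy--Schwarz inequality, each $G$ occurs in at least $s^2/(3k)$ triples.

We map each triple to a pair $(G',u)\in\C\times\{1,\dots,n\}$. If $a$ and $b$
are equal or adjacent, take $(G',u)=(G,a)$. Otherwise, let $a,\dots,u,b$ be the
stretch of the special path from $a$ to $b$, so that $u\ne a$, and put
\[
G'=G-ub+ab .
\]
In the core, this replaces the stretch by the edge $ab$. The interior vertices
of the stretch, with their trees, become part of the tree planted at $a$.

In both cases, $a$ is the root of $u$ in $G'$, it has exactly two neighbours in
the core of $G'$, and $b$ is either $a$ or one of these two. So $(G',u)$
determines $a$ and leaves at most three choices for $b$. Then $G$ is known: it
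is $G'$ if $u=a$, and $G'-ab+ub$ otherwise.

There are therefore at most $3n|\C|$ triples, which gives $\E s^2\le9kn$. Hence
$\E v\le\E s+2k\le3\sqrt{kn}+2k\le5\sqrt{kn}$.
\end{proof}

\subsection{Moving a path into the core}

\begin{lem}\label{lem:short}
Let $\mathcal B$ be the set of graphs in $\C$ that have a special path with at
most $\ell$ edges. Then $|\mathcal B|/|\C|\le6k\ell\,\E v/n$.
\end{lem}

\begin{proof}
In each $G\in\mathcal B$ fix an oriented special path $P$ with $j\le\ell$ edges,
and let $xy$ be its first edge. Let $u$ be any of the $n$ vertices of $G$, and
let $z$ be its root. If $u=z$, put $G'=G$ and $P'=P$. Otherwise, let
$z,w,\dots,u$ be the path from $z$ to $u$, where possibly $w=u$, and put
\[
G'=G-zw-xy+xw+uy .
\]
Deleting $zw$ detaches a tree containing $w$ and $u$, and the other three
changes insert this tree into the edge $xy$. Thus $G'\in\C$, and its core is the
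core of $G$ with $xy$ replaced by the path $x,w,\dots,u,y$. In particular, $P$
becomes a longer oriented special path $P'$, and $z$ is still a core vertex.

The quadruple $(G',P',j,z)$ determines $(G,u)$. Indeed, if $P'$ has exactly $j$
edges, then $(G,u)=(G',z)$. If it has more, then $xw$ is its first edge and $uy$
is its $j$th edge counted from the end. This identifies $x,w,u,y$, and
$G=G'-xw-uy+xy+zw$.

For a given $G'$ there are at most $6k$ choices of $P'$, $\ell$ choices of $j$
and $v(G')$ choices of $z$. Hence $n|\mathcal B|\le6k\ell\sum_{G'\in\C}v(G')$.
\end{proof}

\subsection{Asymptotic results}

\begin{thm}\label{thm:main}
If every member of $\xi$ contains a cycle of length at most $\ell$, then for all
$k\ge1$,
\begin{equation}\label{eq:main}
0\;\le\;1-\frac{c_\xi(n,n+k)}{c(n,n+k)}\;\le\;30\,\ell\,\frac{k^{3/2}}{n^{1/2}} .
\end{equation}
In particular, for every finite set $\xi$ of non-acyclic graphs and
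$k=o(n^{1/3})$, almost all connected $(n,n+k)$ graphs are $\xi$-free.
\end{thm}

\begin{proof}
We may assume that $k\le n$, since otherwise the bound exceeds $1$. A graph of
$\C$ that is not $\xi$-free has a cycle with at most $\ell$ edges, and hence a
special path with at most $\ell$ edges. By Lemmas~\ref{lem:short}
and~\ref{lem:core}, the proportion of such graphs is at most
$6k\ell\cdot5\sqrt{kn}/n$.
\end{proof}

The set $\xi$ enters \eqref{eq:main} only through $\ell$, so it may also be
infinite or depend on $n$.

As in \cite{RT04}, an explicit formula follows from the known number of
\emph{all} connected graphs. This is the only result that we quote, and it
serves only for Corollary~\ref{cor:formula}.

\begin{thm}[Wright \cite{Wr80}; for the constant, see \cite{BCM90}]\label{thm:wright}
If $n,k\to\infty$ with $k=o(n^{1/3})$, then
\begin{equation}\label{eq:wright}
c(n,n+k)=\frac{\sqrt{3\pi}}{2\pi}\Bigl(\frac{e}{12k}\Bigr)^{k/2}n^{\,n+(3k-1)/2}
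\Bigl(1+O(k^{-1})+O(k^{3/2}n^{-1/2})\Bigr).
\end{equation}
\end{thm}

\begin{cor}\label{cor:formula}
Let $\xi$ be a fixed finite set of non-acyclic graphs. If $n,k\to\infty$ with
$k=o(n^{1/3})$, then $c_\xi(n,n+k)$ is also given by the right side of
\eqref{eq:wright}.
\end{cor}

\begin{proof}
The relative error in \eqref{eq:main} is absorbed by the last term of
\eqref{eq:wright}.
\end{proof}

\begin{rem}
Inequality \eqref{eq:main} also holds for multigraphs, weighted by their
compensation factors as in \cite{JKLP93,RT04}. This weighting amounts to
numbering and orienting the edges and counting the resulting objects uniformly.
A loop contributes $2$ to a degree, and loops and double edges are cycles of
lengths $1$ and $2$. We read each operation as moving ends of edges, the numbers
and orientations being kept. In Lemma~\ref{lem:core}, the end $u$ of $ub$ moves
to $a$, and the moved edge is one of the two core edges at $a$ in $G'$. In
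Lemma~\ref{lem:short}, the end $z$ of $zw$ moves to $x$, and the end of $xy$ at
which $P$ starts moves to $u$. Both moved ends are read off from $P'$ and $j$.
All the counts are therefore unchanged.
\end{rem}

\section{Connected graphs of excess $o(n)$ and forbidden subgraphs}\label{sec:larger}

Lemma~\ref{lem:short} excludes every short special path, including those that
lie on no short cycle. To go further we count the cycles themselves, by deleting
one of their edges. We shall use twice the inequality
\begin{equation}\label{eq:nonedges}
\binom n2-(2n-1)\ge\frac{n^2}{4}\qquad(n\ge10).
\end{equation}

\subsection{The number of short paths}

\begin{lem}\label{lem:paths}
Let $n\ge10$ and $n\le m\le2n$. Let $p_j$ be the number of pairs formed by a
connected $(n,m)$ graph $G$ and an oriented path $x_0,\dots,x_j$ on $j+1$
distinct vertices of $G$. Then $p_j\le16^j\,n\,c(n,m)$.
\end{lem}

\begin{proof}
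We have $p_0=n\,c(n,m)$, so let $j\ge1$. Call a pair \emph{good} if the
component of $x_{j-1}$ in $F=G-x_{j-1}x_j$ has at least $n/2$ vertices. If a
path were good in neither orientation, then its first and last edges would be
bridges cutting off two disjoint sets of more than $n/2$ vertices each. So at
least $p_j/2$ pairs are good.

Let $\mathcal S$ be the set of pairs $(F,Q)$ in which $F$ is an $(n,m-1)$ graph
with at most two components, and $Q$ is an oriented path with $j-1$ edges in a
component of order at least $n/2$. A good pair is determined by a member of
$\mathcal S$, with $Q=x_0,\dots,x_{j-1}$, and the vertex $x_j$. As in the
bridge-counting argument of \cite{MSW05}, consider the number $\beta(F)$ of
non-edges $f$ of $F$ for which $F+f$ is connected.
\begin{itemize}
\item If $F$ is connected, then there are at most $n$ choices of $x_j$, and
$\beta(F)\ge n^2/4$ by \eqref{eq:nonedges}.
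\item Otherwise $x_j$ lies in the component that does not contain $Q$, of order
$t\le n/2$. There are $t$ choices of $x_j$, and $\beta(F)=t(n-t)\ge tn/2$.
\end{itemize}
In both cases there are at most $4\beta(F)/n$ choices. The map
$(F,Q,f)\mapsto(F+f,Q,f)$ is injective, so
$\sum_{\mathcal S}\beta(F)\le m\,p_{j-1}$. Hence
$p_j\le(8m/n)\,p_{j-1}\le16\,p_{j-1}$.
\end{proof}

\subsection{The exact range}

\begin{thm}\label{thm:range}
If every member of $\xi$ contains a cycle of length at most $\ell$, then for all
$k\ge1$,
\begin{equation}\label{eq:upper}
1-\frac{c_\xi(n,n+k)}{c(n,n+k)}\le2\cdot16^{\ell}\sqrt{\frac kn}.
\end{equation}
For the triangle $C_3$ we also have
\begin{equation}\label{eq:lower}
1-\frac{c_{\{C_3\}}(n,n+k)}{c(n,n+k)}\ge\frac{k}{3n+k}.
\end{equation}
Thus, for fixed $\ell$, almost all connected $(n,n+k)$ graphs are $\xi$-free when
$k=o(n)$, and for $\xi=\{C_3\}$ this condition is necessary.
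\end{thm}

\begin{proof}
For \eqref{eq:upper} we may assume that $n\ge10$ and $k\le n$, since otherwise
the bound exceeds $1$. Put $m=n+k-1$. A graph of $\C$ with a cycle of length at
most $\ell$ arises from a connected $(n,m)$ graph by joining the ends of a path
with fewer than $\ell$ edges. By Lemma~\ref{lem:paths},
\[
|\C|-c_\xi(n,n+k)\le\sum_{j<\ell}p_j\le\frac{16^\ell}{15}\,n\,c(n,m).
\]
Adding any new edge to a connected $(n,m)$ graph gives a graph of $\C$ in which
this edge lies on a cycle, and so is one of the $v+k$ core edges. By
\eqref{eq:nonedges} and Lemma~\ref{lem:core},
\[
\frac{n^2}{4}\,c(n,m)\le(\E v+k)\,|\C|\le6\sqrt{kn}\,|\C| .
\]
These two inequalities give \eqref{eq:upper}, as $24/15<2$.

For \eqref{eq:lower}, let $q$ be the number of triangle-free graphs $G\in\C$.
Each has at least $k$ edges $f$ for which $G-f$ is connected. A spanning tree of
$G-f$, with degrees $d_1,\dots,d_n$, has
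$\sum_i\binom{d_i}2\ge\sum_i(d_i-1)=n-2$ pairs of vertices at distance $2$. Such
a pair $g$ is not an edge of the triangle-free graph $G-f$. So $G'=G-f+g$
belongs to $\C$ and contains a triangle.

As with the juxtapositions of \cite{RT04}, every triangle of $G'$ contains the
added edge $g$. Given $G'$, there are therefore at most $3$ choices of $g$, and
at most $\binom n2\le n(n-2)$ choices of $f$. Hence
$k(n-2)\,q\le3n(n-2)\,(|\C|-q)$, which rearranges to \eqref{eq:lower}.
\end{proof}

\end{document}
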